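\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}

\begin{document}
\title{Covariant entropic dynamics without an ansatz: from local continuity equations to the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entropic dynamics supplies a continuity equation for each local time, but no law for the phase that drives the probability. Ipek argued that path independence selects the quantum potential within a restricted series of local terms. We solve the path independence condition for a lattice field with no assumption on how the law depends on the state. For a generic probability density, every solution is a multiple of the quantum potential plus a short-ranged potential. The multiple, which plays the role of $\hbar^2$, is the same in all cells and is conserved. It follows that seven or more many-time continuity equations, with a generic density, imply by themselves the Schr\"odinger equation or its classical or imaginary-time counterpart. For continuous laws the solution extends to all smooth positive densities. If the law is also local in configuration space, the dynamics is Hamiltonian; without that locality it need not be.
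\end{abstract}

\section{Introduction}

Entropic dynamics (ED) treats quantum theory as the evolution of a probability $\rho$ under the rules of entropic inference \cite{Caticha11}. Those rules give a continuity equation whose velocity is the gradient of a phase $\Phi$. They do not say how $\Phi$ changes. To reach quantum theory one must supply a Hamilton--Jacobi equation for $\Phi$ that contains the quantum potential, and the problem is to explain why that term appears and no other.

Most answers begin with a Hamiltonian or symplectic structure and add a further principle, such as an exact uncertainty relation \cite{HR} or the preservation of an information metric \cite{Caticha19}. For fields there is also the \emph{path independence} of Teitelboim and Kucha\v{r} \cite{Teitelboim,HKT}: evolution between two spacelike surfaces must not depend on the slicing between them. Ipek, Abedi and Caticha imposed it within the canonical formalism, exhibited a family of solutions, and raised the possibility that the quantum potential is the only non-classical term allowed \cite{IAC17,IAC19}. The later coupling to gravity also assumes the symplectic structure \cite{IC20}.

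The closest work to ours is that of Ipek \cite{Ipek}. He dropped the canonical formalism, reduced path independence of $\rho$ to a linear equation for the unknown part of the law, and argued that its solution is the quantum potential. Two restrictions remain in that argument:
\begin{itemize}
\item[1.] The law is assumed to be local in configuration space. This excludes expectation values, marginals and all other integrals of the state.
\item[2.] The law at a point $x$ is expanded in a series containing derivatives with respect to the field at $x$ only. Mixed derivatives are excluded, and the elimination of the other terms is only sketched.
\end{itemize}
The first restriction matters. Nonlinear theories built from local expectation values can be covariant \cite{Kibble}, and integro-differential terms are a known way to keep separated systems independent \cite{Polchinski,Czachor}. The covariance of such models was recently questioned \cite{Hsu} and defended \cite{Diosi,FK}. That discussion starts from a Schr\"odinger-type equation and tests given nonlinear terms; it does not classify them.

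Here we remove both restrictions. We fix a single state and read Ipek's equation as a system of linear partial differential equations on configuration space. There is one unknown for each cell of space and one equation for each separated pair, so the system is overdetermined. For a generic $\rho$ its integrability conditions leave only the quantum potential and short-ranged potentials. Since the state is never varied, it does not matter how the law depends on it.

One consequence needs no law for $\Phi$ at all: the Schr\"odinger equation appears as the integrability condition of the many-time continuity equations. This may be compared with the theorem of Petrat and Tumulka \cite{PT}, who assume multi-time Schr\"odinger equations and show that consistency restricts their potentials. We obtain the form of the equations as well. Svetlichny \cite{Svetlichny} derives linearity from a different requirement, separability for identical particles, and assumes differential operators.

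We work on a finite lattice of arbitrary spacing, because the coincident derivatives $\delta^2/\delta\chi_x^2$ in the continuum equations need a regularization. Section~\ref{s2} fixes the setting. Section~\ref{s3} solves the path independence condition for $\rho$, and section~\ref{s4} the one for $\Phi$. Section~\ref{s5} passes from generic states to all states and discusses the resulting models. We conclude in section~\ref{s6}. The appendices contain a rank computation and the extension to fields with several components.

\section{Entropic dynamics in local time}\label{s2}

\paragraph*{The state}
Divide a spacelike surface into a finite set $\Lambda$ of cells. A scalar field has a value $\chi_i$ in cell $i$, and the configuration space is $\C=\R^\Lambda$. A state is a pair of smooth real functions $\rho>0$ and $\Phi$ on $\C$. An \emph{instant} is a triple $(\rho,\Phi,\sigma)$, where $\sigma$ stands for the surface and any other data that the theory carries. We write
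\[
\p_i=\p/\p\chi_i,\qquad R=\rho^{1/2},\qquad s=\log\rho .
\]
Subscripts on $s$ denote derivatives, and repeated indices are not summed. Normalization is not used before section~\ref{s5}. Until then $\C$ may be any open box, for instance one that avoids the nodes of a wave function.

\paragraph*{The local-time equations}
Advancing cell $i$, of volume $v_i$, by a proper time $\xi_i$ changes $\rho$ according to the local-time Fokker--Planck equation of \cite{Ipek,IAC19}. With $D_i=v_i\,\p/\p\xi_i$ its lattice form is
\begin{equation}\label{FP}
D_i\rho=-\p_i(\rho\,\p_i\Phi)=-\rho L_i\Phi,\qquad L_i=\p_i^2+s_i\p_i .
\end{equation}
This is all that we take from entropic inference. Whatever the rate of change of $\Phi$ may be, we can write it as
\begin{equation}\label{HJ}
D_i\Phi=-\tfrac12(\p_i\Phi)^2-M_i .
\end{equation}
Equation (\ref{HJ}) defines $M_i$. We assume only that, at the given instant, $M_i$ is a smooth function on $\C$.

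\paragraph*{Separated cells}
In the continuum, normal deformations with disjoint supports commute. On a lattice the commutator of nearby cells depends on the discretization, so we impose nothing on it. We take as given a symmetric relation between distinct cells, called being \emph{separated}. Advancing a cell does not change the volumes of the cells separated from it. Path independence then requires
\begin{equation}\label{PI}
[D_j,D_i]\rho=0,\qquad [D_j,D_i]\Phi=0\qquad\text{for separated }i,j .
\end{equation}

We suppose that each cell is separated from all but at most $z$ of the others, and that
\begin{equation}\label{size}
|\Lambda|>6(z+1).
\end{equation}
A cubic lattice with nearest-neighbor coupling has $z=6$ and needs $43$ cells. If all pairs are separated, seven cells suffice. A \emph{frame} is a set of seven mutually separated cells. By (\ref{size}), every smaller set of mutually separated cells extends to a frame. A function $V_i$ attached to cell $i$ is \emph{short-ranged} if $\p_jV_i=0$ for every $j$ separated from $i$.

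\section{Path independence of the probability}\label{s3}

\subsection*{The bracket condition}
Differentiating the right side of (\ref{FP}) along $D_j$ gives
\begin{align*}
D_jD_i\rho&=\p_i\big[\p_j(\rho\,\p_j\Phi)\,\p_i\Phi+\rho\,\p_j\Phi\,\p_i\p_j\Phi+\rho\,\p_iM_j\big]\\
&=\p_i\p_j(\rho\,\p_i\Phi\,\p_j\Phi)+\rho L_iM_j .
\end{align*}
The first term is symmetric in $i$ and $j$, so
\begin{equation}\label{brho}
[D_j,D_i]\rho=\rho\,(L_iM_j-L_jM_i).
\end{equation}
Path independence of $\rho$ is therefore the condition
\begin{equation}\label{main}
L_iM_j=L_jM_i\qquad\text{for separated }i,j .
\end{equation}
This is the lattice form of the equation found in \cite{Ipek}. It contains no derivative of $M_i$ with respect to the state, so it can be solved one instant at a time.

\paragraph*{Known solutions}
The quantum potential of cell $i$, with $\hbar=1$, is
\begin{equation}\label{Q}
Q_i=-\frac{\p_i^2R}{2R}=-\tfrac14s_{ii}-\tfrac18s_i^2 .
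\end{equation}
For any function $f$ we have
\begin{equation}\label{conj}
L_if=\frac{\p_i^2(Rf)-f\,\p_i^2R}{R}.
\end{equation}
Hence $L_iQ_j=-\p_i^2\p_j^2R/2R+2Q_iQ_j$, which is symmetric. If $V_j$ is short-ranged and $i$ is separated from $j$, then $L_iV_j=0$. Thus (\ref{main}) is solved by
\begin{equation}\label{form}
M_i=\kappa Q_i+V_i,\qquad \kappa\in\R,\quad V_i\text{ short-ranged}.
\end{equation}
Our task is to show that there are no other solutions.

\subsection*{Solving the bracket condition}

\paragraph*{Strategy}
If the $L_i$ commuted, then $M_i=L_if$ would solve (\ref{main}) for every $f$. Uniqueness must therefore come from their commutator. For $i\ne j$ put
\begin{equation}\label{wm}
w_{ij}=\p_jQ_i=-\tfrac14(s_{iij}+s_is_{ij}),\qquad m_{ij}=\p_jM_i .
\end{equation}
Direct expansion gives
\[
L_iL_j=\p_i^2\p_j^2+s_i\p_i\p_j^2+s_j\p_j\p_i^2+(2s_{ij}+s_is_j)\p_i\p_j+(s_{iij}+s_is_{ij})\p_j .
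\]
Only the last term is not symmetric. The commutator is thus of first order, and its coefficients are derivatives of the quantum potential:
\begin{equation}\label{comm}
[L_i,L_j]=4\,(w_{ji}\p_i-w_{ij}\p_j).
\end{equation}

Let $i,j,k$ be mutually separated. Summing over their cyclic permutations and using (\ref{main}),
\[
\sum_{\rm cyc}[L_j,L_k]M_i=\sum_{\rm cyc}L_j\,(L_kM_i-L_iM_k)=0 .
\]
By (\ref{comm}) this reads
\begin{equation}\label{T}
F^i_{jk}+F^j_{ki}+F^k_{ij}=0,\qquad F^l_{ij}=w_{il}\,m_{jl}-w_{jl}\,m_{il}.
\end{equation}
At each point of $\C$ these are linear \emph{algebraic} equations for the $m_{ij}$. A frame gives $35$ equations for $42$ unknowns.

\paragraph*{Regular densities}
We now say what ``generic'' means. Consider the following conditions on a frame $S$ at a point of $\C$. In the last two, $j\neq k$ is any pair in $S$, and $i$ runs over the five other cells of $S$.
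\begin{itemize}
\item[(a)] All $w_{ij}$ with $i\ne j$ in $S$ are nonzero.
\item[(b)] The $35$ equations (\ref{T}) are linearly independent.
\item[(c)] The five vectors $(\p_j\p_kQ_i,\,w_{ij},\,w_{ik})$ span $\R^3$.
\item[(d)] The five vectors $(w_{ji},\,w_{ki})$ span $\R^2$.
\end{itemize}
Each condition says that certain matrices have full rank, that is, that the sum of the squares of their maximal minors is nonzero. Let $P$ be the product of all these sums over all frames. It is a fixed polynomial in the derivatives of $s$ of orders one to four. We call $\rho$ \emph{regular} if $P$, as a function on $\C$, has no zero of infinite order.

Appendix~\ref{appA} shows that $P$ is not the zero polynomial and that regular densities are dense. In particular, a real-analytic density is regular as soon as $P\ne0$ at one point.

\paragraph*{Solution}
Let $\rho$ be regular and let the $M_i$ satisfy (\ref{main}). The set $\Omega=\{P\neq0\}$ is open and dense. We first work on $\Omega$, within one frame $S$.

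For any seven numbers $\lambda_j$, the choice $m_{ij}=\lambda_jw_{ij}$ makes every $F$ in (\ref{T}) vanish. By (a) these solutions form a space of dimension seven. By (b) the whole solution space has dimension $42-35=7$. Therefore
\begin{equation}\label{lam}
m_{ij}=\lambda_j\,w_{ij}\qquad(i\neq j\text{ in }S),
\end{equation}
and the $\lambda_j=m_{ij}/w_{ij}$ are smooth on $\Omega$.

Next use $\p_km_{ij}=\p_jm_{ik}$ for distinct $i,j,k$. With (\ref{lam}) this becomes
\begin{equation}\label{curl}
(\lambda_j-\lambda_k)\,\p_j\p_kQ_i+(\p_k\lambda_j)\,w_{ij}-(\p_j\lambda_k)\,w_{ik}=0 .
\end{equation}
The three coefficients do not depend on $i$, so by (c) they vanish. Hence all the $\lambda_j$ equal one function $\lambda_S$, and $\p_k\lambda_S=0$ for every $k\in S$.

Different frames give the same function. Indeed, take two separated pairs $i,j$ and $k,l$. By (\ref{size}) there are two cells $a,b$ separated from each other and from these four. Both $\{i,j,a,b\}$ and $\{k,l,a,b\}$ extend to frames, so
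\[
m_{ij}/w_{ij}=m_{ab}/w_{ab}=m_{kl}/w_{kl}.
\]
Call this common ratio $\kappa$. Every cell lies in a frame, so all derivatives of $\kappa$ vanish and $\kappa$ is locally constant on $\Omega$.

It remains to cross the zeros of $P$. Fix a point $p\in\C$ and a separated pair $i,j$. Since $w_{ij}$ is a factor of $P$, some derivative $\p^\beta w_{ij}$, possibly of order zero, is nonzero on a ball around $p$. On this ball the smooth function $\p^\beta m_{ij}/\p^\beta w_{ij}$ equals $\kappa$ at all points of $\Omega$. Its gradient vanishes on a dense set, so it is constant. Thus $\kappa$ extends to a locally constant function on the connected space $\C$, and is a single number. By continuity $\p_j(M_i-\kappa Q_i)=0$ everywhere, for all separated pairs. We have proved the main result.

\begin{theorem}\label{t1}
Let $\rho$ be regular. Smooth functions $M_i$ satisfy (\ref{main}) if and only if $M_i=\kappa Q_i+V_i$, with short-ranged $V_i$ and one real number $\kappa$ common to all cells. Both $\kappa$ and the $V_i$ are unique.
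\end{theorem}

At this stage $\kappa$ and the $V_i$ may still vary arbitrarily from one instant to another.

\section{Path independence of the phase}\label{s4}

\subsection*{The remaining bracket}
The second condition in (\ref{PI}) involves $D_jM_i$. We take this to be the derivative along a curve of instants with tangent $D_j$, on which $\rho$, $\Phi$ and the $M_i$ are jointly smooth in $\chi$ and the curve parameter. From (\ref{HJ}),
\[
D_jD_i\Phi=\p_i\Phi\,\p_j\Phi\,\p_i\p_j\Phi+\p_i\Phi\,\p_iM_j-D_jM_i ,
\]
and so
\begin{equation}\label{bphi}
[D_j,D_i]\Phi=m_{ji}\,\p_i\Phi-m_{ij}\,\p_j\Phi+D_iM_j-D_jM_i .
\end{equation}

Suppose that (\ref{form}) holds along these curves, and that the instant considered is regular. Then $\kappa$ is differentiable, since it equals $m_{ij}/w_{ij}$ at a fixed point of $\Omega$, and hence so are the $V_i$. Equations (\ref{Q}) and (\ref{conj}) show that a variation $\delta s$ produces $\delta Q_i=-\frac14L_i\delta s$. Since $D_js=-L_j\Phi$, the commutator (\ref{comm}) gives
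\[
D_jQ_i-D_iQ_j=\tfrac14[L_i,L_j]\Phi=w_{ji}\,\p_i\Phi-w_{ij}\,\p_j\Phi .
\]
For separated cells the terms of (\ref{bphi}) proportional to $\kappa$ therefore cancel, leaving
\begin{equation}\label{rest}
[D_j,D_i]\Phi=(D_i\kappa)\,Q_j-(D_j\kappa)\,Q_i+D_iV_j-D_jV_i .
\end{equation}
Suppose this vanishes. Extend $\{i,j\}$ to a frame and apply $\p_k$ for each of its five other cells. The potentials drop out, and $(D_i\kappa)w_{jk}=(D_j\kappa)w_{ik}$. By (d), both coefficients are zero. This proves the following.

\begin{theorem}\label{t2}
Under the assumptions just stated, $[D_j,D_i]\Phi=0$ for a separated pair $i,j$ if and only if
\begin{equation}\label{cons}
D_i\kappa=D_j\kappa=0\qquad\text{and}\qquad D_iV_j=D_jV_i .
\end{equation}
\end{theorem}

Theorems~\ref{t1} and~\ref{t2} together solve (\ref{PI}) at regular instants. In particular $\kappa$ is a constant of the motion.

\paragraph*{Neighboring cells}
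One can also impose a lattice version of the full normal--normal bracket. On a flat cubic lattice let $U_i=\frac c2\sum_j(\chi_i-\chi_j)^2$ be the gradient energy, with the sum over the neighbors of $i$. For neighbors $i,j$, inserting $M=U$ in (\ref{brho}) and (\ref{bphi}) gives $T_{ij}\rho$ and $T_{ij}\Phi$, where
\[
T_{ij}=c\,(\chi_i-\chi_j)(\p_i+\p_j)
\]
is the discrete tangential generator along the link. Requiring $[D_j,D_i]=T_{ij}$ on $\rho$ and $\Phi$ thus amounts to imposing our two conditions on $M-U$ for \emph{all} pairs. This is the subtraction made in \cite{Ipek}. The theorems then apply with $z=0$, and $V_i-U_i$ is a function of $\chi_i$ alone.

\subsection*{Dynamics from the continuity equations}
We can now dispense with a law for $\Phi$ altogether. Take $N\geq7$ mutually separated cells with times $\tau=(\tau_1,\dots,\tau_N)$, so that $D_i=\p/\p\tau_i$. Let $\rho(\chi,\tau)$ and $\Phi(\chi,\tau)$ be any smooth solution of (\ref{FP}) with $\rho$ regular, and define $M_i$ by (\ref{HJ}).

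Both conditions (\ref{PI}) hold, because partial derivatives commute. Theorem~\ref{t1} gives $M_i=\kappa(\tau)Q_i+V_i(\chi_i,\tau)$. Theorem~\ref{t2} shows that $\kappa$ is constant and that $D_jV_i=D_iV_j$ for $i\neq j$. One side of this equation involves only $\chi_i$ and the other only $\chi_j$, so neither depends on $\chi$.

Fix a point $p\in\C$ and put $\theta_i(\tau)=V_i(p_i,\tau)$. Then $D_j\theta_i=D_i\theta_j$, so on a box of times $\theta_i=D_i\theta$ for some $\theta(\tau)$. Adding $\theta$ to $\Phi$ replaces $V_i$ by $V_i-\theta_i$, which is independent of $\tau_j$ for $j\ne i$. We obtain:

\begin{theorem}\label{t3}
Let $N\ge7$, and let $\rho>0$ and $\Phi$ be smooth functions of $(\chi,\tau)$ on an open box in $\R^N\times\R^N$. Suppose that
\begin{equation}\label{cont}
\frac{\p\rho}{\p\tau_i}+\p_i(\rho\,\p_i\Phi)=0,\qquad i=1,\dots,N,
\end{equation}
and that $\rho(\cdot,\tau)$ is regular for each $\tau$, all pairs being counted as separated. Then there are a real constant $\kappa$ and functions $V_i(\chi_i,\tau_i)$ such that, after a function of $\tau$ alone is added to $\Phi$,
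\begin{equation}\label{QHJ}
-\frac{\p\Phi}{\p\tau_i}=\tfrac12(\p_i\Phi)^2-\frac\kappa2\,\frac{\p_i^2\rho^{1/2}}{\rho^{1/2}}+V_i(\chi_i,\tau_i).
\end{equation}
\end{theorem}

For $\kappa=\hbar^2>0$, equations (\ref{cont}) and (\ref{QHJ}) are the many-time Schr\"odinger equations in Madelung's variables \cite{Madelung}. Any $\Phi$ would satisfy (\ref{QHJ}) if the $V_i$ could depend on all the variables. The content of the theorem is that each depends only on its own field and its own time.

\paragraph*{A counterexample with two cells}
Some genericity assumption is needed. Let $\rho$ be the centered Gaussian in $\chi_1,\chi_2$ with unit variances and correlation $C(t)$, where $t=\tau_1+\tau_2$ and $0<C<1$. Put
\[
\Phi=b\left[\chi_1\chi_2-\tfrac12C(\chi_1^2+\chi_2^2)\right],\qquad b=\frac{C'}{1-C^2}.
\]
Given $\chi_2$, the variable $\chi_1$ has mean $C\chi_2$ and variance $1-C^2$. This conditional law is transported by the velocity
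\[
C'\chi_2-Cb\,(\chi_1-C\chi_2)=b\,(\chi_2-C\chi_1)=\p_1\Phi .
\]
The same holds with the cells exchanged, so (\ref{cont}) is satisfied for every function $C$. One finds $\p_1\p_2M_1=Cb^2-b'$ and $\p_1\p_2Q_1=C/[4(1-C^2)^2]$. Equation (\ref{QHJ}) would thus require
\[
\kappa=-4\,\big[(1-C^2)C''+CC'^2\big]/C .
\]
For $C=t^2$ this is $-8(1+t^4)/t^2$, which is not constant. So the conclusion fails for two cells. Multiplying $\rho$ by a static density for further cells gives a non-regular counterexample for every $N$.

\section{Hamiltonians and quantum theory}\label{s5}

\subsection*{From regular states to all states}
Some important densities are not regular, among them products and Gaussians.\footnote{For a product, (a) fails. For a Gaussian $w_{ij}=-\frac14s_is_{ij}$, and $m_{il}=u_is_l$ solves (\ref{T}) for any numbers $u_i$. Hence (a) and (b) cannot both hold.} We reach them by continuity. From now on $\C=\R^\Lambda$ and $\rho$ is normalized.

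A \emph{law} assigns smooth functions $M_i$ to every instant. It is \emph{continuous} if, for fixed $\chi$, $\Phi$ and $\sigma$, the number $M_i(\chi)$ is continuous in $\rho$ under locally uniform convergence of $\rho$ and all its derivatives. It is \emph{local} if $M_i(\chi)$ is determined by $\sigma$ and by the state in an arbitrarily small neighborhood of $\chi$. Any smooth function of $\chi$ and of finitely many derivatives of $\rho$ and $\Phi$, mixed or not, has both properties.

\paragraph*{Continuous laws}
Let a continuous law satisfy (\ref{main}). Suppose first that $w_{kl}\not\equiv0$ for some separated pair. Then there are points $p,p'$, differing only in $\chi_l$, with $Q_k(p)\ne Q_k(p')$. Approximate $\rho$ by regular densities $\rho_n$ (appendix~\ref{appA}). Theorem~\ref{t1} applies to each of them, with
\[
\kappa_n=\frac{M_k[\rho_n](p)-M_k[\rho_n](p')}{Q_k[\rho_n](p)-Q_k[\rho_n](p')}.
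\]
These numbers converge to some $\kappa$. Then $M_i-\kappa Q_i$ is a pointwise limit of short-ranged functions, and so is short-ranged.

Suppose instead that $w_{kl}\equiv0$ for all separated pairs, so that every $Q_i$ is short-ranged. Fix $i$, and take a separated pair $k,l$ not containing $i$. Let $\varphi(\chi_k,\chi_l)$ be smooth, compactly supported, and equal to $\frac12\chi_k^2\chi_l$ near the origin. Replace $s$ by $s+\epsilon\varphi$ and normalize. This makes $w_{kl}(0)=-\epsilon/4$ and leaves $Q_i$ unchanged. By the first case the perturbed $M_i$ is short-ranged, and so is its limit as $\epsilon\to0$. Thus (\ref{form}) holds again, now for any $\kappa$.

\paragraph*{Local laws}
Let the law also be local, and fix $\sigma$. Choose a reference state $O$ with $w_{kl}\not\equiv0$ for some separated pair, and denote its data in (\ref{form}) by $\kappa^O$ and $V^O_i$. Let $A$ be any state, $i$ any cell and $p$ any point. Take $p'\neq p$ differing from $p$ only in one cell separated from $i$. Take a third point $p''$ at which $w_{kl}\ne0$ for the state $O$.

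By a partition of unity there is a state $G$ that equals $A$ near $p$ and equals $O$ near $p'$ and $p''$. It can be normalized by taking these neighborhoods small and adjusting $\rho$ elsewhere. Locality near $p''$ gives $\kappa^G=m_{kl}/w_{kl}=\kappa^O$. Short range and locality at $p'$ then give
\[
V_i^G(p)=V_i^G(p')=V_i^O(p')=V_i^O(p).
\]
Finally, locality at $p$ gives $M_i[A](p)=M_i[G](p)=\kappa^OQ_i[A](p)+V_i^O(p)$. We have proved:

\begin{theorem}\label{t4}
A continuous law satisfies (\ref{main}) if and only if it has the form (\ref{form}) at every state. If such a law is also local, then $\kappa$ and the $V_i$ can be chosen independent of $\rho$ and $\Phi$.
\end{theorem}

The second statement proves the lattice form of the uniqueness claim of \cite{Ipek}, and extends it to laws of any order, with mixed derivatives and without a series expansion. On a fixed background, Theorem~\ref{t2} shows in addition that $\kappa$ does not change as the surface advances.

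\subsection*{The dynamical models}

\paragraph*{Hamiltonian models}
When $\kappa$ and $V_i$ do not depend on the state, (\ref{FP}) and (\ref{HJ}) are Hamilton's equations $D_i\rho=\delta H_i/\delta\Phi$ and $D_i\Phi=-\delta H_i/\delta\rho$, with
\[
H_i=\int d\chi\,\Big[\tfrac12\rho\,(\p_i\Phi)^2+\tfrac\kappa2(\p_iR)^2+\rho V_i\Big].
\]
These are the generators of \cite{Ipek,IAC19}. For $\kappa=\hbar^2>0$ the function $\Psi=R\,e^{\mathrm{i}\Phi/\hbar}$ obeys
\begin{equation}\label{Sch}
\mathrm{i}\hbar\,D_i\Psi=-\frac{\hbar^2}2\p_i^2\Psi+V_i\Psi .
\end{equation}
For $\kappa=0$ the phase obeys the classical Hamilton--Jacobi equation. For $\kappa=-\eta^2<0$ the functions $\psi_\pm=R\,e^{\pm\Phi/\eta}$ obey
\[
\mp\eta\,D_i\psi_\pm=\frac{\eta^2}2\p_i^2\psi_\pm+V_i\psi_\pm .
\]
Path independence allows all three cases. The last contains a backward heat equation, and is discarded in \cite{IAC19} as unstable.

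\paragraph*{Mean-field models}
Without locality the potentials can depend on the state. Let $f$ and $g$ be smooth and bounded, with $1,f,g$ linearly independent. Take $\kappa$ constant and
\[
V_i=\langle f(\chi_i)\rangle\,g(\chi_i),\qquad \langle f(\chi_i)\rangle=\int d\chi\,\rho\,f(\chi_i).
\]
This is a model of Kibble's type \cite{Kibble}. For states whose currents decay at infinity, (\ref{FP}) gives $D_j\langle f(\chi_i)\rangle=0$ for $j\ne i$, as in Di\'osi's argument \cite{Diosi}. Both brackets vanish, by (\ref{brho}) and (\ref{rest}).

A Hamiltonian for the pair $(\rho,\Phi)$ would need a term with differential $\langle f\rangle\,d\langle g\rangle$. No such term exists, because $d\langle f\rangle\wedge d\langle g\rangle\neq0$. So path independence alone does not make $\rho$ and $\Phi$ a canonical pair.

Our theorems supply a converse to such constructions. Consider any path independent theory that keeps the current (\ref{FP}), and an evolution through regular states with $\kappa>0$. Along it, (\ref{Sch}) holds with a constant $\hbar$. Any nonlinearity in that equation lies in the state dependence of short-ranged potentials obeying (\ref{cons}).

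\section{Conclusion and Discussion}\label{s6}

For a lattice field with the local-time Fokker--Planck equations, we have shown:
\begin{itemize}
\item At a regular state, path independence of $\rho$ allows only the quantum potential and short-ranged potentials, however the law depends on the state.
\item The coefficient of the quantum potential is common to all cells, and path independence of $\Phi$ makes it a constant of the motion.
\item Every regular solution of seven or more many-time continuity equations solves the Schr\"odinger equations or their classical or imaginary-time counterparts.
\item Locality in configuration space is not needed to obtain the quantum potential. It serves to remove the state dependence of $\kappa$ and $V_i$, and so to make the dynamics Hamiltonian.
\end{itemize}
Appendix~\ref{appB} extends the first three statements to fields with values in a Riemannian manifold, which includes multiplets and sigma models.

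The theorems hold at every lattice spacing, but we have not constructed a continuum limit. They do not fix the sign or size of $\kappa$. They concern regions where $\rho>0$, so they do not give the quantization of circulation around nodes \cite{Wallstrom}.

Seven is the least number of cells for which (\ref{T}) can force (\ref{lam}), since for $n\geq 3$ cells this needs $\binom n3\ge n(n-2)$. Two cells are too few for Theorem~\ref{t3}. We do not know how far higher integrability conditions can close this gap.

\appendix
\numberwithin{equation}{section}

\section{Regular densities are dense}\label{appA}

We first show that each factor of $P$ is a nonzero polynomial. For distinct indices,
\[
w_{ij}=-\tfrac14s_{iij}+\cdots,\qquad \p_j\p_kQ_i=-\tfrac14s_{iijk}+\cdots,
\]
where the dots contain derivatives of lower order. The displayed derivatives are independent, apart from the symmetry in $j,k$. So the values of all $w_{ij}$ and $\p_j\p_kQ_i$ at a point can be prescribed freely, and each requirement in (a), (c) and (d) can be met.

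For (b) it is enough to find one array $w_{ij}$ for which (\ref{T}) has rank $35$. Label the frame by the integers modulo $7$. Set $w_{il}=1$ if $i-l\in\{1,2\}$ and $w_{il}=0$ otherwise, and write $\mu_l(u)=m_{l+u,\,l}$ for $u=1,\dots,6$. The $35$ triples form five classes under translation, and (\ref{T}) reads
\[
\begin{array}{l|l}
(i,j,k)&\text{equation}\\\hline
(l,\,l+1,\,l+4)&\mu_l(4)=0\\
(l,\,l+2,\,l+4)&\mu_l(4)+\mu_{l+2}(5)=0\\
(l,\,l+2,\,l+3)&\mu_l(3)+\mu_{l+2}(5)=0\\
(l,\,l+1,\,l+3)&\mu_l(3)+\mu_{l+1}(6)=0\\
(l,\,l+1,\,l+2)&\mu_l(2)-\mu_l(1)+\mu_{l+1}(6)=0 .
\end{array}
\]
Reading downward, $\mu_l(4)$, $\mu_l(5)$, $\mu_l(3)$ and $\mu_l(6)$ vanish for every $l$, and then $\mu_l(2)=\mu_l(1)$. The solution space has dimension seven, so the rank is $35$. This array need not satisfy the other conditions, because a product of nonzero polynomials is nonzero. Hence $P$ is not the zero polynomial.

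If $\rho$ is real-analytic, so is $P$ as a function on $\C$. If it is nonzero at one point, it has no zero of infinite order, and $\rho$ is regular.

Now let $\rho$ be any smooth, positive, normalized density on $\R^\Lambda$. A nonzero polynomial is nonzero on a dense set. So an arbitrarily small compactly supported change of $s$, followed by normalization, makes $P(0)\ne0$. Convolve the result with a normalized Gaussian. This gives a positive, normalized, real-analytic density. As the width tends to zero it converges locally uniformly with all derivatives, so $P(0)\neq0$ persists for small widths. Thus regular densities are dense in the topology of section~\ref{s5}.

\section{Fields with several components}\label{appB}

Let each $\chi_i$ lie in a connected Riemannian manifold of dimension $d$, and take $\rho$ relative to the product volume. Choose a prime $r$ with $2d+2\le r\le4d+4$, and put
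\[
n=4(d+1)\,r\le16(d+1)^2 .
\]
We show that Theorems~\ref{t1}--\ref{t3} hold with frames of $n$ cells. Condition (\ref{size}) becomes $|\Lambda|>(n-1)(z+1)$, and Theorem~\ref{t3} needs $N\ge n$.

\paragraph*{Setup}
Now $L_i=\Delta_i+\nabla_is\cdot\nabla_i$ and $Q_i=-\Delta_iR/2R$, while $w_{ij}=\nabla_jQ_i$ and $m_{ij}=\nabla_jM_i$ are vectors at $\chi_j$. Covariant derivatives in different cells commute. Hence (\ref{brho}), (\ref{conj}), (\ref{comm}), (\ref{T}), (\ref{bphi}) and (\ref{rest}) hold as before, with inner products of vectors. Replace (a)--(d) by:
\begin{itemize}
\item[(a$'$)] For each $l$, the vectors $w_{il}$ are nonzero and span the tangent space.
\item[(b$'$)] The solution space of (\ref{T}) has dimension at most $nd(d+1)/2$.
\item[(c$'$)] For each $j\neq k$, the triples $(\nabla_j\nabla_kQ_i,w_{ij},w_{ik})$ with $i\ne j,k$ span $\R^{d^2+2d}$.
\item[(d$'$)] For each $j\neq k$, the two families $(w_{ji})_{i\neq j,k}$ and $(w_{ki})_{i\neq j,k}$ are linearly independent.
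\end{itemize}
Each is a lower bound on a rank. The corresponding sums of squared minors, in orthonormal bases, do not depend on those bases. They define $P$, and regularity, as before.

\paragraph*{Solution}
For symmetric matrices $S_l$, the choice $m_{il}=S_lw_{il}$ solves (\ref{T}). By (a$'$) and (b$'$) these are all the solutions, and the $S_l$ are smooth on $\Omega$. With $K_i=\nabla_j\nabla_kQ_i$, equation (\ref{curl}) becomes
\[
S_jK_i-K_iS_k+(\nabla_kS_j)\,w_{ij}-\big((\nabla_jS_k)\,w_{ik}\big)^{T}=0 .
\]
This is linear in the triple of (c$'$). Hence $\nabla_kS_j=0$, and $S_jK=KS_k$ for every matrix $K$. So $S_j$ and $S_k$ are the same multiple of the identity.

The comparison of frames is unchanged. To cross the zeros of $P$, use a component of $w_{ij}$ in a chart that does not vanish to infinite order. The proofs of Theorems~\ref{t2} and~\ref{t3} carry over with (d$'$) in place of (d).

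\paragraph*{The polynomial $P$ is nonzero}
As in appendix~\ref{appA}, the $w_{ij}$ and $\nabla_j\nabla_kQ_i$ can be prescribed freely at a point. Since $n-2\ge d^2+2d$, only (b$'$) needs an example.

We use a standard point--line incidence graph. Its $n$ vertices are points $(x,y)$ and lines $[a,b]$, with $x,a\in\{0,\dots,2d+1\}$ and $y,b\in\mathbb Z_r$. Join a point to a line when $y\equiv ax+b\pmod r$. The graph is bipartite, and two points share at most one line, so it has no cycles of length three or four. Direct each edge from the point to the line if $x+a$ is even, and the other way if it is odd. Every vertex then has $d+1$ outgoing edges.

For each $l$, let the $d+1$ vectors $w_{il}$ with $l\to i$ be $e_1,\dots,e_d$ and $e_1+\dots+e_d$, so that any $d$ of them form a basis. Set all other $w_{il}$ to zero. Let $m$ solve (\ref{T}). There are three cases.
\begin{itemize}
\item[1.] Let $k\neq l$ be non-adjacent. At most one $i$ with $l\to i$ is adjacent to $k$. For at least $d$ such $i$, therefore, the triple $\{l,i,k\}$ contains one edge and gives $w_{il}\cdot m_{kl}=0$. Hence $m_{kl}=0$.
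\item[2.] Let $k\to l$. For each $i$ with $l\to i$, the vertices $i,k$ are non-adjacent, and the triple gives $w_{il}\cdot m_{kl}+w_{lk}\cdot m_{ik}=0$. By case 1, $m_{ik}=0$. Hence again $m_{kl}=0$.
\item[3.] Let $l\to i$ and $l\to k$. The triple gives $w_{il}\cdot m_{kl}=w_{kl}\cdot m_{il}$. If $\sum_ic_iw_{il}=0$, it follows that $\sum_ic_im_{il}$ is orthogonal to every $w_{kl}$, and so vanishes. Thus $w_{il}\mapsto m_{il}$ defines a linear map $S_l$, which is symmetric.
\end{itemize}
Every solution therefore has the form $m_{il}=S_lw_{il}$, and (b$'$) holds for this array.

\end{document}
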